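\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[On K3 surfaces with finite automorphism group]{On K3 surfaces with finite automorphism group and no elliptic fibrations: a short proof of Roulleau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the work of Nikulin and Vinberg, eight lattices of rank $\geq3$ occur as N\'eron-Severi lattices of K3 surfaces with finite automorphism group and no elliptic fibrations. Roulleau studied these lattices one at a time, with the help of a computer, and described the surfaces as special quartics or double planes. We derive his description from a single lemma, which is checked by hand. It gives the $(-2)$-curves, the projective model and the automorphism group in all eight cases at once. We also correct one point of the statement: the two cubic curves occurring in type $S_6$ need not be cuspidal.
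\end{abstract}

\maketitle

\section{Introduction}

The N\'eron-Severi lattices of complex projective K3 surfaces with finite automorphism group and Picard number $\rho\geq3$ were listed by Nikulin \cite{Nik83,Nik85} and Vinberg \cite{Vin07}. Eight of them belong to surfaces without elliptic fibrations: $S_1,\dots,S_6$ in rank $3$, and $L(24)$, $L(27)$ in rank $4$. We call the lattice the \emph{type} of the surface. Starting from that list, Roulleau \cite[Theorem 1]{Rou} determined the geometry of these surfaces. This paper gives a short proof of his result, in the following form.

\begin{thm}\label{thm:main}
Let $X$ be a complex projective K3 surface with $\rho\geq3$, such that $\Aut(X)$ is finite and $X$ has no elliptic fibration. Then $\Aut(X)$ has order $1$ or $2$.
\begin{itemize}
\item The order is $1$ if and only if $X$ is isomorphic to a smooth quartic in $\PP^3$. The embedding as a quartic is then unique up to projective transformations, and one of the following holds.\\
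i) Type $S_2$. There are exactly six $(-2)$-curves. They have degree $4$ and are cut out in pairs by three quadrics.\\
ii) Type $S_3$. There are exactly four $(-2)$-curves. They are conics and are cut out in pairs by two planes.
\item The order is $2$ if and only if $X$ is a double plane with a smooth branch sextic $C_6$. The $(-2)$-curves are then exactly the components of the pull-backs of the following plane curves, two over each curve.\\
1) Type $S_1$: three $6$-tangent conics.\\
2) Type $S_4$: a tritangent line and a $6$-tangent conic.\\
3) Type $S_5$: two tritangent lines.\\
4) Type $S_6$: a $6$-tangent conic and two irreducible singular cubics. Each cubic has either a cusp on $C_6$ or a node outside $C_6$, and meets $C_6$ with even multiplicity at every common point.\\
5) Type $L(24)$: three tritangent lines.\\
6) Type $L(27)$: a tritangent line and three $6$-tangent conics.
\end{itemize}
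\end{thm}

As in \cite{Rou}, the words \emph{tritangent} and \emph{$6$-tangent} mean that all intersection multiplicities with $C_6$ are even.

Apart from the misprint $\PP^4$ for $\PP^3$, the statement in \cite{Rou} differs from this one in a single point: it asserts that the cubics in 4) are always cuspidal. That assertion is false, as we show in the last section:

\begin{prop}\label{prop:nodal}
There exist K3 surfaces of type $S_6$ for which both cubics are nodal.
\end{prop}

The proof in \cite{Rou} treats each lattice separately. The $(-2)$-curves are found with the algorithms of Shimada and Vinberg. The vertices of the nef cone then give a bound on hyperbolic distances, which allows a computer to enumerate the nef classes of small square. The automorphism groups are deduced from the classification of non-symplectic involutions and from a theorem of Kondo \cite{Kondo}, which in rank $4$ applies to the general surface. The related works \cite{ACL,ACR,Atlas} also rely on computer calculations.

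We start from the same eight Gram matrices, and take nothing else from the classification. In each lattice we write down a class $D$ of square $2$ or $4$ and at most eight classes of square $-2$. Modulo $D$, these are the vertices of a square, of a hexagon, or of a bipyramid over one of them. It follows that every class has the form
\[
tD+Z,\qquad t\in\ZZ,\quad Z=0\ \text{ or }\ Z\text{ effective with }Z^2<0.
\]
Applied to a $(-2)$-curve, this shows that the curve is in our list. Applied to an ample class of square $\leq4$, it shows that the class is $D$. Every automorphism therefore fixes $D$, and a short argument gives $\Aut(X)$ for every $X$, general or not. No lattice vectors are enumerated and no nef cone is computed.

The classes that we write down are not new: they are all in \cite{Rou}, and the configurations of $(-2)$-classes go back to \cite{Nik85,Vin07}. The decomposition above is an integral version of the stopping criterion in Vinberg's algorithm \cite{Vin75}, in the form used in \cite{ACL}, where one tests that the facets of a cone are negative semidefinite. The use of the invariant lattice of an automorphism of prime order is classical, see \cite{Nik83,AST}.

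\section{Preliminaries}

Let $X$ be a complex projective K3 surface and let $N=\NS(X)$. A $(-2)$-curve is a smooth rational curve; these are the only irreducible curves of negative square. Elliptic fibrations are not required to have a section.

\subsection{N\'eron-Severi lattices}

By \cite{PS}, the surface $X$ has no elliptic fibration if and only if $N$ is \emph{anisotropic}, that is, $x^2\neq0$ for all nonzero $x\in N$. This forces $\rho\leq4$, by Meyer's theorem. The anisotropic lattices in the lists of \cite{Nik85} and \cite[Theorem 1]{Vin07} are the following; the matrices are those reproduced in \cite{ACL,ACR}, up to the order and the signs of the basis vectors.

\begin{thm}[Nikulin, Vinberg]\label{thm:NV}
Suppose that $\rho\geq3$. Then $X$ has finite automorphism group and no elliptic fibration if and only if $N$ has a basis $L,A_1,A_2$ or $L,A_1,A_2,B$, in which the vectors other than $L$ have square $-2$ and the other products are given by a row of this table:
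\[
\begin{array}{c|cccc|ccc|c}
 & L^2 & L\cdot A_1 & L\cdot A_2 & A_1\cdot A_2 & B\cdot L & B\cdot A_1 & B\cdot A_2 & |\det N|\\ \hline
S_1 & 6 & 0 & 0 & 0 & & & & 24\\
S_2 & 36 & 0 & 0 & 1 & & & & 108\\
S_3 & 12 & 0 & 0 & 1 & & & & 36\\
S_4 & 6 & -1 & 0 & 1 & & & & 20\\
S_5 & 4 & 0 & 0 & 1 & & & & 12\\
S_6 & 14 & -1 & 0 & 1 & & & & 44\\
L(24) & 2 & 1 & 1 & 0 & 1 & 0 & 0 & 28\\
L(27) & 12 & 2 & 0 & 0 & 0 & 1 & 1 & 60
\end{array}
\]
\end{thm}

\subsection{Linear systems}\label{sub:linear}

We use three standard facts.
\begin{enumerate}
\item[(a)] A class of positive square is sent to a nef class by some isometry of $N$ \cite[Chapter 8, \S2]{Huy}.
\item[(b)] If $x^2\geq-2$ and $x$ has positive product with a nef class, then $h^0(x)\geq2+x^2/2\geq1$, by Riemann-Roch.
\item[(c)] Suppose that $X$ has no elliptic fibration and that $D$ is ample. If $D^2=2$, then $|D|$ defines a double cover of $\PP^2$ with a smooth branch sextic. If $D^2=4$, then $|D|$ embeds $X$ as a quartic in $\PP^3$ \cite{SD}.
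\end{enumerate}

\subsection{Automorphisms}\label{sub:aut}

If a nontrivial automorphism of finite order fixes a nonzero holomorphic $2$-form $\omega$, then $\rho\geq9$ (\cite{Nik80}, see also \cite[Chapter 15, \S1]{Huy}). For the surfaces of Theorem \ref{thm:NV}, the action on $\omega$ therefore embeds $\Aut(X)$ in $\CC^*$. In particular $\Aut(X)$ is cyclic.

\section{The lattices of rank $3$ and $4$}\label{sec:lattices}

In this section $N$ is one of the eight lattices of Theorem \ref{thm:NV}.

\subsection{A set of classes of square $-2$}

Define a class $D$ and an integer $m\in\{2,3\}$ by the left part of the following table. The right part records products of the classes that we introduce next.
\begin{equation}\label{eq:table}
\begin{array}{c|lc|ccc}
 & D & m & D^2 & (D\cdot A_i)_{i\leq m} & (A_i\cdot A_{i+1})_{i\leq m}\\ \hline
S_1 & L-A_1-A_2 & 3 & 2 & 2,2,2 & 0,0,0\\
S_2 & L-4A_1-4A_2 & 3 & 4 & 4,4,4 & 1,1,1\\
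S_3 & L-2A_1-2A_2 & 2 & 4 & 2,2 & 1,1\\
S_4 & L-2A_1-2A_2 & 2 & 2 & 1,2 & 1,1\\
S_5 & L-A_1-A_2 & 2 & 2 & 1,1 & 1,0\\
S_6 & L-3A_1-3A_2 & 3 & 2 & 2,3,3 & 1,0,1\\
L(24) & L & 2 & 2 & 1,1 & 0,1\\
L(27) & L-A_1-2A_2-2B & 3 & 2 & 2,2,2 & 0,0,0
\end{array}
\end{equation}
Replacing $L$ by $D$ gives another basis of $N$. We call $D\cdot x$ the \emph{degree} of $x$. Let $\sigma$ be the involution that fixes $D$ and acts as $-1$ on $D^\perp$, so that
\begin{equation}\label{eq:sigma}
x+\sigma x=\frac{2\,D\cdot x}{D^2}\,D.
\end{equation}
It is an isometry of $N$, because all degrees are even when $D^2=4$.

If $m=3$, put
\[
A_3=D-A_1+A_2.
\]
In the four cases concerned, $A_3^2=D^2+2D\cdot(A_2-A_1)-4-2A_1\cdot A_2=-2$. For both values of $m$, put $A_{i+m}=\sigma A_i$ for $1\leq i\leq m$, and read the indices modulo $2m$. Define
\[
\cR=\{A_1,\dots,A_{2m}\}\ \text{ in rank }3,\qquad
\cR=\{A_1,\dots,A_{2m},B,\sigma B\}\ \text{ in rank }4.
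\]

The right part of \eqref{eq:table} is obtained by substitution. For $S_6$, for instance,
\[
D^2=14+6-18=2,\quad D\cdot A_1=2,\quad D\cdot A_2=3,\quad D\cdot A_3=2-2+3=3,
\]
\[
A_2\cdot A_3=3-1-2=0,\qquad A_3\cdot A_4=A_3\cdot(2D-A_1)=6-5=1.
\]
In rank $4$ we have moreover $D\cdot B=1$ and
\begin{equation}\label{eq:B}
(B\cdot A_i)_{i\leq2m}=(0,0,1,1)\ \text{ for }L(24),\qquad (1,1,1,1,1,1)\ \text{ for }L(27).
\end{equation}
All elements of $\cR$ thus have square $-2$ and positive degree.

\subsection{Decomposition of a class}

\begin{lem}\label{lem:key}
\emph{a)} Every class in $N$ can be written $tD+Z$, where $t\in\ZZ$ and either $Z=0$, or $Z$ is a sum of elements of $\cR$ (repetitions allowed) with $Z^2<0$.

\emph{b)} Distinct elements of $\cR$ have nonnegative product.
\end{lem}

\begin{proof}
Call \emph{cells} the pairs $\{A_i,A_{i+1}\}$ in rank $3$, and the triples $\{A_i,A_{i+1},B\}$ and $\{A_i,A_{i+1},\sigma B\}$ in rank $4$. By \eqref{eq:table}, \eqref{eq:B} and the symmetry $\sigma$, two distinct elements of a cell have product $0$ or $1$. In a triple the three products are not all $1$, since $N$ is anisotropic. Hence every cell spans a sum of root lattices of type $A$, which is negative definite.

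a) The involution $\sigma$ acts as $-1$ on $N/\ZZ D$. In the coordinates given by $A_1,A_2$, the images of $A_1,\dots,A_{2m}$ in this quotient are therefore
\[
\begin{array}{ll}
(1,0),\ (0,1),\ (-1,0),\ (0,-1) & \text{if }m=2,\\[2pt]
(1,0),\ (0,1),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1) & \text{if }m=3.
\end{array}
\]
These vectors go once around the origin, and two consecutive ones form a basis of $\ZZ^2$. So every vector of $\ZZ^2$ is a nonnegative integral combination of two consecutive ones. In rank $4$ there is a third coordinate, and $B,\sigma B$ map to $\pm(0,0,1)$. In both ranks, every class is thus congruent modulo $D$ to a nonnegative integral combination $Z$ of the elements of one cell. Then $Z=0$ or $Z^2<0$.

b) Let $x\neq y$ be in $\cR$. If they lie in a common cell, then $x\cdot y\in\{0,1\}$. Otherwise either $y=\sigma x$, or $m=3$ and $\{x,y\}=\{A_i,A_{i+2}\}$. In both cases $x$ and $\sigma y$ lie in a common cell, so $x\cdot\sigma y\leq1$. Since $x\cdot y+x\cdot\sigma y>0$ by \eqref{eq:sigma}, we get $x\cdot y\geq0$.
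\end{proof}

\section{Geometry of the surfaces}\label{sec:geometry}

Let $X$ be as in Theorem \ref{thm:main}. By \S\ref{sub:linear}(a), we may choose the basis of Theorem \ref{thm:NV} so that $D$ is nef. By \S\ref{sub:linear}(b), the elements of $\cR$ are then effective and $h^0(D)\geq3$.

\subsection{The $(-2)$-curves}

\begin{prop}\label{prop:curves}
The classes of the $(-2)$-curves on $X$ are exactly the elements of $\cR$, and $D$ is ample.
\end{prop}

\begin{proof}
Let $C=tD+Z$ be the class of a $(-2)$-curve, written as in Lemma \ref{lem:key}. Since $C^2<0$, we have $Z\neq0$ and so $Z^2<0$. If $t<0$, then
\[
Z^2=-2-2t\,D\cdot C+t^2D^2\geq0,
\]
a contradiction. If $t>0$, then $1=h^0(C)\geq h^0(D)\geq3$, again a contradiction. So $C=Z$ is a sum of elements of $\cR$. The only member of $|C|$ is reduced and irreducible, so the sum has one term and $C\in\cR$.

Conversely, an element $x\in\cR$ is effective of negative square, so $x\cdot C<0$ for some $(-2)$-curve $C$. As $C\in\cR$, Lemma \ref{lem:key} b) gives $x=C$.

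Finally, an irreducible curve of degree $0$ would have negative square by the Hodge index theorem, and so would belong to $\cR$. No element of $\cR$ has degree $0$, hence $D$ is ample.
\end{proof}

\subsection{Ample classes of square $2$ or $4$}

\begin{prop}\label{prop:unique}
The only ample class $H$ with $H^2\leq4$ is $D$.
\end{prop}

\begin{proof}
Write $H=tD+Z$ as in Lemma \ref{lem:key}. If $Z=0$, then $t>0$ and $t^2D^2\leq4$, so $H=D$. Suppose that $Z\neq0$. As $Z$ is effective,
\[
0<H\cdot Z=t\,D\cdot Z+Z^2<t\,D\cdot Z,
\]
so $t\geq1$. Hence $H^2=t\,H\cdot D+H\cdot Z>H\cdot D$. With the Hodge index theorem, we obtain
\[
H^2D^2\leq(H\cdot D)^2\leq(H^2-1)^2.
\]
Since $H^2,D^2\in\{2,4\}$, this forces $H^2=4$, $D^2=2$ and $H\cdot D=3$. Then $H-D$ is a nonzero class of square $0$, which is impossible.
\end{proof}

\subsection{The projective models}\label{sub:models}

A smooth quartic model of $X$ is given by the complete linear system of an ample class of square $4$. A double plane model with smooth branch sextic is given by that of an ample class of square $2$. By \S\ref{sub:linear}(c) and Proposition \ref{prop:unique}, the surface $X$ therefore has exactly one such model up to projective transformations, the one given by $|D|$. It is a quartic in types $S_2,S_3$ and a double plane in the six other types.

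Suppose that $D^2=4$. In type $S_2$ the six curves $A_i$ have degree $4$, and $A_i+A_{i+3}=2D$ by \eqref{eq:sigma}. In type $S_3$ the four curves $A_i$ have degree $2$, and $A_i+A_{i+2}=D$. A smooth surface in $\PP^3$ is projectively normal, so these pairs are cut out by three quadrics and by two planes respectively. This gives i) and ii) of Theorem \ref{thm:main}.

Suppose that $D^2=2$. Let $\pi\colon X\to\PP^2$ be the double cover and let $\iota$ be its involution. The invariant part of $H^2(X,\QQ)$ is $\pi^*H^2(\PP^2,\QQ)=\QQ D$. Hence
\begin{equation}\label{eq:iota}
\iota^*|_N=\sigma\qquad\text{and}\qquad\det\bigl(\iota^*|_{H^2(X,\ZZ)}\bigr)=(-1)^{21}=-1.
\end{equation}
Let $A$ be a $(-2)$-curve. Since $\iota(A)=\sigma A\neq A$, the map $\pi|_A$ is the normalization of a plane curve $\Gamma$ of degree $D\cdot A$, and $\pi^*\Gamma=A+\sigma A$. The divisor $\pi^*C_6$ is twice the ramification curve, so every branch of $\Gamma$ meets $C_6$ with even multiplicity. The curves $\Gamma$ have the $m$ degrees listed in \eqref{eq:table}, with one more line $\pi(B)$ in rank $4$.

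If $\Gamma$ is a cubic, it is rational, so it has one singular point $s$, a node or a cusp. If $s\in C_6$, only one point of $X$ lies over $s$, so $s$ is a cusp. If $s\notin C_6$, then $\pi|_A$ is an immersion over $s$, so $s$ is a node. This gives 1) to 6) of Theorem \ref{thm:main}.

\subsection{The automorphism group}

The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
The group $\Aut(X)$ is trivial if $D^2=4$, and equals $\{1,\iota\}$ if $D^2=2$.
\end{prop}

\begin{proof}
Let $g$ be an automorphism of prime order $p$. We claim that $p=2$ and $D^2=2$.

Let $F\subset H^2(X,\ZZ)$ be the invariant lattice of $g$, and let $r$ be its rank. By \S\ref{sub:aut} we have $g^*\omega\neq\omega$. So $F$ is orthogonal to $\omega$, that is, $F\subset N$. By Proposition \ref{prop:unique} we have $D\in F$, so $F$ has signature $(1,r-1)$.

As $F$ is primitive in a unimodular lattice, each element of the dual lattice $F^\vee$ is the orthogonal projection of some $x\in H^2(X,\ZZ)$. This projection is $\frac1p\sum_{k=0}^{p-1}(g^*)^kx$. Hence $pF^\vee\subset F$, and $\det F$ divides $p^r$. None of the numbers $|\det N|$ in Theorem \ref{thm:NV} is a prime power, so $F\neq N$. Thus $g$ acts with order $p$ on the orthogonal complement of $F$ in $N$, and
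\[
p-1\leq\rho-r\leq4-r.
\]
There are three cases.
\begin{itemize}
\item If $r=1$, then $F=\ZZ D$, so $D^2$ divides $p$ and $D^2=p=2$.
\item If $r=2$, then $p\leq3$. The positive integer $-\det F$ divides $4$ or $9$, and it is $0$ or $1$ modulo $4$ because $F$ is even. It is therefore a square. Then $F$ contains a nonzero class of square $0$, which is impossible.
\item If $r=3$, then $p=2$ and $\rho=4$, so $D^2=2$ by \eqref{eq:table}.
\end{itemize}

The claim shows that $\Aut(X)$ is trivial if $D^2=4$, and is a cyclic $2$-group containing $\iota$ if $D^2=2$. By \eqref{eq:iota}, the involution $\iota$ is not a square, so that group has order $2$.
\end{proof}

\section{Construction of surfaces of type $S_6$ with nodal cubics}

This section is not needed for Theorem \ref{thm:main}. We prove Proposition \ref{prop:nodal} by projecting a quartic surface from a node.

\begin{proof}[Proof of Proposition \ref{prop:nodal}]
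Let $Q=\{q=0\}$ be a smooth quadric in $\PP^3$ and let $P\in Q$. Choose general curves $C_1,C_2\subset Q$ through $P$, of bidegrees $(1,3)$ and $(3,1)$. They are smooth rational quartics, meeting transversally at $P$ and at nine other points. One of the two lines of $Q$ through $P$ meets $C_i$ in two further distinct points. Projection from $P$ maps $C_i$ birationally onto a plane cubic and identifies these two points. So the cubic is nodal, and the map $C_i\to\PP^2$ is an immersion.

Let $f$ be a quartic form cutting out $C_1+C_2$ on $Q$. This curve is singular at $P$, so after subtracting a multiple of $q$ we may assume that $df(P)=0$. Let
\[
Y=\{f+qc=0\},
\]
where $c$ is a general cubic form vanishing at $P$. By Bertini's theorem, $Y$ is smooth outside $C_1\cup C_2$. It is smooth at the smooth points of $Y\cap Q=C_1+C_2$. It is also smooth at the nine other points of $C_1\cap C_2$, where $df+c\,dq\neq0$. At $P$, the quadratic part of $f$ is nondegenerate on the tangent plane of $Q$, and $dc(P)$ is general. So $P$ is an ordinary double point of $Y$.

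Blowing up $P$ gives a K3 surface $X_0$. Denote by $E$ the exceptional curve, by $H$ the pull-back of the hyperplane class, and again by $C_i$ the strict transforms. Projection from $P$ is the morphism defined by $D=H-E$, and
\[
D^2=2,\quad D\cdot E=2,\quad D\cdot C_i=3,\quad E\cdot C_i=1,\quad C_1+C_2+E=2H.
\]
Thus $D$, $A_1=E$ and $A_2=C_1$ span a lattice $\Lambda\simeq S_6$, in agreement with the notation of Section \ref{sec:lattices}, and $C_2=2D+A_1-A_2=A_6$. The lattice $\Lambda$ is primitive in $H^2(X_0,\ZZ)$. Indeed a proper overlattice would have determinant $11$, whereas an even lattice of odd rank has even determinant.

By the local Torelli theorem, the small deformations $X_u$ of $X_0$ on which $\Lambda$ stays algebraic form a smooth family of dimension $17$, whose very general member has $\NS(X_u)=\Lambda$. The line bundles $\OO(D)$ and $\OO(C_i)$ extend to the family. They have no higher cohomology on $X_0$, so their sections extend too. For small $u$, the system $|D|$ on $X_u$ is therefore base point free, and the $C_i$ deform to $(-2)$-curves on which the map to $\PP^2$ is still an immersion.

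Take such a $u$ with $\NS(X_u)=\Lambda$. Then $X_u$ has type $S_6$ and $D$ is nef, so Section \ref{sec:geometry} applies. The two cubics are the images of $A_2$ and $A_6$. Their normalization maps are immersions, hence both are nodal.
\end{proof}

\begin{rem*}
In \cite[\S3.6]{Rou}, a node is excluded on the ground that it would produce ramification. This overlooks a node lying outside $C_6$. The two curves over such a cubic meet with total multiplicity $9$ on the ramification curve, and once at each of the two points over the node. This accounts for their intersection number $11$.
\end{rem*}

\end{document}
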